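\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoHM}{Theorem HM}
\newtheorem*{theoFM}{Theorem FM}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Expansions of numbers with irrationality exponent two]
{On the expansion of numbers with irrationality exponent two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski showed that, in every integer base, the subword complexity $p(n)$ of a real
number with irrationality exponent $2$ satisfies $p(n)-n\to+\infty$. We give a one-page
proof that needs no Sturmian words and no analysis of periods or overlaps. It applies the
pigeonhole principle twice and cancels the leading digits of two denominators.
\end{abstract}

\maketitle

\section{Introduction}

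Constants such as $\sqrt2$ and $e$ are believed to be normal, so that every finite block
of digits should appear in their decimal expansions. What can be proved is far more modest,
and is usually expressed by counting the blocks that do appear. Fix an integer $b\geq2$
and write a real number $\xi$ in base $b$ as
$$
\xi=\lfloor\xi\rfloor+\sum_{j\geq1}a_jb^{-j},
$$
where $a_j\in\{0,\ldots,b-1\}$ and $a_j\neq b-1$ infinitely often. The {\it subword
complexity} of $\xi$ in this base is the function
$$
p(\xi,b,n):=\operatorname{Card}\{a_{i+1}\cdots a_{i+n}\ :\ i\geq0\},\qquad n\geq1.
$$
Normality would give $p(\xi,b,n)=b^n$. Irrationality alone gives $p(\xi,b,n)\geq n+1$,
by an observation of Hedlund and Morse \cite{HM}.

\begin{theoHM}
If $\xi$ is irrational, then $p(\xi,b,n+1)>p(\xi,b,n)$ for all $n\geq1$.
\end{theoHM}

For algebraic numbers, Ferenczi and Mauduit \cite{FM} went further with the help of
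Ridout's theorem. The following form of their result is due to Allouche \cite{Al}.

\begin{theoFM}
If $\xi$ is algebraic and irrational, then $p(\xi,b,n)-n$ tends to infinity with $n$.
\end{theoFM}

Adamczewski and Bugeaud \cite{AB1} later showed that even $p(\xi,b,n)/n$ tends to infinity
for these numbers.

\medskip

Let $\mu(\xi)$ denote the {\it irrationality exponent} of $\xi$, that is, the supremum of
the $\rho$ such that $|\xi-r/q|<q^{-\rho}$ for infinitely many rationals $r/q$.
Adamczewski \cite{Ad} found that Theorem FM only depends on the equality $\mu(\xi)=2$.
This note gives a simpler proof of his theorem.

\begin{theo}[Adamczewski]\label{main}
If $\xi$ is an irrational real number with $\mu(\xi)=2$, then, in every integer base
$b\geq2$,
\begin{equation}\label{complex}
\lim_{n\to\infty}\bigl(p(\xi,b,n)-n\bigr)=+\infty.
\end{equation}
\end{theo}

The original proof reduces the problem to Sturmian words by a structure theorem of
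Cassaigne \cite{Cas}. It then uses results of Berth\'e, Holton and Zamboni \cite{BHZ} if
the slope has bounded partial quotients, and of Adamczewski and Bugeaud \cite{AB2} if it
does not. The simplest earlier proof that we know of is due to Bugeaud and Kim
\cite{BK1}, and yields the stronger bound $\liminf p(\xi,b,n)/n\geq9/8$. It follows the
jumps of the function that locates the first repeated block of length $n$, and examines,
in five steps, the overlaps and periods of three occurrences of one word. Sharper
results, with longer proofs, appear in \cite{BK2,BK3,BKK}.

All these arguments look for a repetition of digits that is longer than the pigeonhole
principle guarantees. Ours makes do with the guaranteed ones. When $p(\xi,b,n)-n$ is
bounded, they provide approximations to $\xi$ with denominators $b^j-b^i$ which are, up to
a constant, as good as those of Dirichlet's theorem. Two such denominators involve only
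four powers of $b$, so their leading parts can be cancelled using small multipliers. The
resulting approximation beats the exponent $2$.

The passage from repeated blocks to rational approximations is standard
\cite{FM,AB1,Ad}. Comparing two successive distinct approximations is a classical device,
and it corresponds to the jumps in \cite{BK1}. Cutting an integer with few digits at a
long gap is familiar from work such as Stewart's \cite{St}. What appears to be new is the
use of this cancellation in place of the combinatorics on words.

\medskip

As in \cite{Ad}, the theorem has the following consequences.

\begin{coro}\label{examples}
In every integer base, \eqref{complex} holds for algebraic irrational numbers, for the
number $e$, and for irrational numbers with bounded partial quotients.
\end{coro}

\section{Cancellation between integers with few digits}

For two arbitrary positive integers up to $b^N$, multipliers of size $b^t$ can only be
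expected to produce a combination of size about $b^{N-t}$. For differences of powers of
$b$, a suitable $t$ gives twice this saving in the exponent.

\begin{prop}\label{prop}
Let $b\geq2$ and $N\geq243$ be integers. Let $q=b^j-b^i$ and $q'=b^{j'}-b^{i'}$, where
$i,j,i',j'\in\{0,\ldots,N\}$. Then there are an integer $t$ with
$\lfloor N/243\rfloor\leq t\leq N/3$ and integers $u,u'$, not both zero, such that
$$
|u|,|u'|\leq b^t\qquad\text{and}\qquad|uq+u'q'|\leq2b^{N-2t}.
$$
\end{prop}

\begin{proof}
The five intervals $[N-3t,N-t)$, for $t=3^h\lfloor N/243\rfloor$ with $0\leq h\leq4$, are
pairwise disjoint. Choose $t$ so that its interval contains none of the four exponents
$i,j,i',j'$. Separating the powers of $b$ above this interval from those below it, we get
$$
q=b^{N-t}H+T,\qquad q'=b^{N-t}H'+T',
$$
with integers satisfying $|H|,|H'|\leq b^t$ and $|T|,|T'|\leq b^{N-3t}$. Take
$(u,u')=(H',-H)$, or $(u,u')=(1,0)$ if $H=H'=0$. Then $uH+u'H'=0$, and so
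$|uq+u'q'|=|uT+u'T'|\leq2b^{N-2t}$.
\end{proof}

\section{Repeated blocks and rational approximations}

From now on $\xi$ is irrational and we write $p(n)$ for $p(\xi,b,n)$. For completeness,
here is the usual proof of Theorem HM. Every block of length $n$ extends to the right, so
$p(n+1)\geq p(n)$. In case of equality, each of the finitely many blocks of length $n$
determines the next digit. The expansion is then eventually periodic, which is impossible.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{complex} fails. Since $p(n)-n$ is nondecreasing, there is a positive
integer $k$ such that $p(n)\leq n+k$ for all $n\geq1$.

Let $N>k$. As $p(N-k)\leq N$, two of the $N+1$ blocks $a_{i+1}\cdots a_{i+N-k}$,
$0\leq i\leq N$, coincide. Thus, for some $0\leq i<j\leq N$, the fractional parts of
$b^i\xi$ and $b^j\xi$ share their first $N-k$ digits. Setting $q_N=b^j-b^i$ and
$r_N=\lfloor b^j\xi\rfloor-\lfloor b^i\xi\rfloor$, we obtain
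\begin{equation}\label{dirichlet}
|q_N\xi-r_N|\leq b^{k-N}.
\end{equation}
The rationals $r_N/q_N$ converge to the irrational number $\xi$, so
$r_{N-1}/q_{N-1}\neq r_N/q_N$ for infinitely many $N$. For each large $N$ of this kind,
apply Proposition \ref{prop} to $q_{N-1}$ and $q_N$, and put
$$
(Q,R):=u\,(q_{N-1},r_{N-1})+u'\,(q_N,r_N).
$$
The two vectors on the right are linearly independent, hence $(Q,R)\neq(0,0)$. By
Proposition \ref{prop} and \eqref{dirichlet},
\begin{equation}\label{QR}
|Q|\leq2b^{N-2t}\qquad\text{and}\qquad|Q\xi-R|\leq2b^{k+1+t-N}.
\end{equation}
Since $t\leq N/3$, the last bound tends to $0$ as $N$ grows. It follows that $Q\neq0$ for
large $N$, since otherwise the integer $R$ would vanish too. It also follows that $R/Q$
tends to $\xi$, and so takes infinitely many values. Finally, we multiply the two bounds
in \eqref{QR} and use $t\geq N/243-1$ and $|Q|\leq b^N$:
$$
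|Q|\cdot|Q\xi-R|\leq4b^{k+1-t}\leq4b^{k+2}\,|Q|^{-1/243}.
$$
Thus $|\xi-R/Q|\leq4b^{k+2}|Q|^{-2-1/243}$ for infinitely many rationals $R/Q$, and this
remains true when they are reduced to lowest terms. Hence $\mu(\xi)\geq2+1/243$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
All these numbers have irrationality exponent $2$. For algebraic numbers this is Roth's
theorem \cite{Roth}. For the others, use the classical formula
$\mu(\xi)=2+\limsup(\log m_{n+1})/(\log d_n)$, where the $m_n$ are the partial quotients
of $\xi$ and the $d_n$ are the denominators of its convergents. The $d_n$ grow at least
exponentially, while $m_n=O(n)$, as Euler's expansion $e=[2;1,2,1,1,4,1,1,6,\ldots]$
shows in the case of $e$.
\end{proof}

\section{Comments}

The remarks below are not needed for Theorem \ref{main}.

\begin{rem}
We have proved \eqref{complex} whenever $\mu(\xi)<2+1/243$, with no attempt to optimize
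the constant. Bugeaud and Kim \cite{BK2} determined the best threshold, which is
$5/3+4\sqrt{10}/15=2.5099\ldots$ Also, our denominator $Q$ need not have the form
$b^j-b^i$. The argument therefore does not reprove the purely combinatorial statement of
\cite{Ad} that a word with $p(n)-n$ bounded has Diophantine exponent greater than $2$.
\end{rem}

\begin{rem}
The same proof recovers the linear bound of \cite{BK1} with a weaker constant: if
$\mu(\xi)=2$, then $p(n)>(1+1/500)n$ for all large $n$. Indeed, suppose that this fails
for infinitely many $n$. For a large such $n$, set $k=\lfloor n/500\rfloor$ and
$m=\lceil n/2\rceil$. By Theorem HM, the pairs $(q_N,r_N)$ satisfying \eqref{dirichlet}
exist for $m\leq N\leq n$. If two successive fractions $r_N/q_N$ in this range differ, we
get \eqref{QR} with $N>n/2$ and $t\geq n/486-1$. Otherwise, let $R/Q$ be their common value
in lowest terms, so that $1\leq Q\leq b^m$ and $|Q\xi-R|\leq b^{k-n}$. In both cases,
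$$
1\leq|Q|\leq b^n\qquad\text{and}\qquad|Q|\cdot|Q\xi-R|\leq4b^{2-\varepsilon n},
$$
where $\varepsilon=1/486-1/500$. Hence $\mu(\xi)\geq2+\varepsilon$, a contradiction.

A superlinear bound is impossible under the sole assumption $\mu(\xi)=2$. As noted in
\cite{Ad}, the number $\sum_{n\geq0}2^{-2^n}$ has bounded partial quotients and binary
complexity $O(n)$.
\end{rem}

\begin{rem}
Proposition \ref{prop} also holds for positive integers $q,q'<b^N$ having at most $s$
nonzero base-$b$ digits between them. One uses $s+1$ intervals and replaces $243$ by
$3^{s+1}$. Now take for $q,q'$ the denominators $d_n,d_{n+1}$ of two consecutive
convergents of $\xi$, with $b^{N-1}\leq d_{n+1}<b^N$. Both $d_n\xi$ and $d_{n+1}\xi$ lie
within $b^{1-N}$ of the corresponding numerators, so \eqref{QR} holds with $k=0$. The end
of the proof of Theorem \ref{main} then shows that, if $\mu(\xi)=2$, the total number of
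nonzero base-$b$ digits of $d_n$ and $d_{n+1}$ tends to infinity with $n$.
\end{rem}

\end{document}
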